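\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathsf T}
\newcommand{\ep}{\varepsilon}
\newcommand{\bh}{\mathbf h}
\newcommand{\fp}{\mathrm{fp}}

\title{Half-Space TASEP with a Time-Dependent Injection Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the multipoint distribution of the half-space totally asymmetric simple exclusion process, started from any finite configuration, when the injection rate is an arbitrary positive step function of time. The answer is a sum of contour integrals of Fredholm Pfaffians, with one sum and one integral for each change of the rate. For a constant rate, the case solved by Zhang, it is a single Pfaffian. The $1{:}2{:}3$ limit of the formula gives the law of a half-space KPZ fixed point whose boundary parameter changes in time. We also prove that the scaling limit exists for every piecewise continuous boundary parameter.
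\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On the line, growth models of the Kardar--Parisi--Zhang (KPZ) class are expected to converge to the KPZ fixed point \cite{MQR21}. On the half-line the limit depends on a parameter $\rho$, which measures the strength of the boundary. Zhang \cite{Zha24} computed its transition probabilities by solving the half-space totally asymmetric simple exclusion process (TASEP) from a general initial condition.

In that solution the boundary is the same at all times. Here we allow it to change, both in the particle system and in the scaling limit.

\subsection{Half-space TASEP and previous results}

Particles occupy distinct sites of $\ZZ_{\ge0}$. Each moves one step to the right at rate $1$ if the target site is empty. At time $t$, a new particle is placed at $0$ at rate $\alpha(t)$ if that site is empty. We start from finitely many particles, and write $N_t(y)$ for the number of particles in $[y,\infty)$ at time $t$. The height function is
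\[
h(t,y)=h_*-2N_t(y)-y,\qquad y\ge0,
\]
where $h_*$ is an even constant. These are the height functions and initial conditions of \cite{Zha24}.

For constant $\alpha$ and the empty initial condition, this model and its relatives were solved in \cite{BR01,SI04,BBCS18}. There is a phase transition at $\alpha=1/2$. For constant $\alpha$ and any finite initial configuration, \cite[Theorem 1.1]{Zha24} expresses the probability of
\[
\mathcal A=\{h(t,y_1)\le s_1,\dots,h(t,y_p)\le s_p\},\qquad 0\le y_1<\dots<y_p,
\]
as a Fredholm Pfaffian. Later work includes Pfaffian transition probabilities \cite{GMRW25}, the analogous formula for polynuclear growth \cite{CZ26}, the solution of TASEP on an interval \cite{LYZ26}, and the construction of the half-space directed landscape \cite{DZ26}. In all of these the boundary parameters are constant. TASEP with a moving wall \cite{BBF21} has a time-dependent constraint, but it acts on the leading particle and not on the injection. We know of no exact formula of this kind for a time-dependent injection rate, even for one change of rate and the empty initial condition.

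For a $2\times2$ matrix kernel with $K(\mathsf y,\mathsf y')=-K(\mathsf y',\mathsf y)^\T$ on a measure space $\mathcal X$, and $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$, we write
\begin{equation}\label{eq:series}
\Pf(J+K)=\sum_{l\ge0}\frac1{l!}\int_{\mathcal X^l}\Pf\big[K(\mathsf y_i,\mathsf y_{i'})\big]_{i,i'=1}^l\,d\mathsf y_1\cdots d\mathsf y_l .
\end{equation}
On a finite set with counting measure this is the ordinary Pfaffian of $J+K$.

\begin{theorem}\label{thm:main}
Let $0=t_0<t_1<\dots<t_k=t$, and let the injection rate be $\alpha_j>0$ on $[t_{j-1},t_j)$. For every finite initial configuration and every $n\in\ZZ_{\ge0}^{k-1}$,
\[
\PP\big(\mathcal A,\ N_{t_j}(0)=n_j\text{ for }1\le j<k\big)=\sum_{\iota\in\{0,1\}^{k-1}}(-1)^{|\iota|}\,\Phi(n+\iota,n),
\]
where
\begin{equation}\label{eq:Phi}
\Phi(n,n')=\oint_{|\omega_1|=1}\!\!\cdots\oint_{|\omega_{k-1}|=1}\Pf(J+K)\prod_{j=1}^{k-1}\frac{d\omega_j}{2\pi i\,\omega_j}
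\end{equation}
and $K=K_{n,n',\omega}$ is the explicit kernel \eqref{eq:rec}--\eqref{eq:K}.
\end{theorem}

Summing over $n$ gives $\PP(\mathcal A)$. For $k=1$ there is no sum and no integral, and we obtain Zhang's theorem with a different kernel.

\subsection{The $1{:}2{:}3$ scaling limit}

Put $\delta=\ep^{1/2}$. For a bounded function $\rho$ on $[0,T]$, set
\[
\alpha^\ep(t)=\frac{1+\delta\,\rho(\delta^3t/2)}2,\qquad
\bh^\ep(T,Y)=\delta\big[h(2\delta^{-3}T,\lfloor2\delta^{-2}Y\rfloor)+\delta^{-3}T\big].
\]
We assume that, for an upper semicontinuous $\mathfrak h\not\equiv-\infty$ and a constant $C_0>0$,
\begin{equation}\label{eq:UC}
\bh^\ep(0,\cdot)\to\mathfrak h\ \text{ locally in UC},\qquad \bh^\ep(0,Y)\le C_0(1+Y).
\end{equation}
The first condition means that for every $Y\ge0$ we have $\limsup\bh^\ep(0,Y_\ep)\le\mathfrak h(Y)$ whenever $Y_\ep\to Y$, and $\bh^\ep(0,Y_\ep)\to\mathfrak h(Y)$ for some such $Y_\ep$. This covers the initial data of \cite[Theorem 1.2]{Zha24}.

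\begin{theorem}\label{thm:limit}
Assume \eqref{eq:UC}, and fix $T>0$ and $0\le Y_1<\dots<Y_p$.

\emph{(a)} Let $0=T_0<\dots<T_k=T$, and let $\rho=\rho_j\in\RR$ on $[T_{j-1},T_j)$. Then $(\bh^\ep(T,Y_i))_{i\le p}$ converges in distribution. The limiting distribution function equals
\begin{equation}\label{eq:limit}
\lim_{\theta\downarrow0}\ \sum_{r\in(\theta\ZZ)^{k-1}}\ \sum_{\iota\in\{0,1\}^{k-1}}(-1)^{|\iota|}\,\Phi^\fp(r-\theta\iota,\,r)
\end{equation}
at each of its continuity points $(S_1,\dots,S_p)$. Here $\Phi^\fp(r,r')$ is the integral \eqref{eq:Phi} with the explicit kernel $K^\fp$ of \eqref{eq:Kfp}.

\emph{(b)} Let $\rho$ be a uniform limit of step functions $\rho^{(l)}$, for instance any piecewise continuous function. Then $(\bh^\ep(T,Y_i))_{i\le p}$ converges in distribution, and its limit law is the weak limit of the laws given by \emph{(a)} for $\rho^{(l)}$.
\end{theorem}

Expression \eqref{eq:limit} is the Stieltjes integral $\int d_r\Phi^\fp(r,r')|_{r'=r}$ over the boundary heights at the times when $\rho$ changes. For a step function, a composition of independent landscapes from \cite{DZ26} is the natural candidate for the limit, so the main content of (a) is the formula. When the rate is not a step function, we obtain the law only as a limit of these formulas. At finite time this limit is immediate, because a coupling of the injection clocks shows that $\PP(\mathcal A)$ is $1$-Lipschitz in $\alpha\in L^1[0,t]$.

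\subsection{Method and organization of the paper}

For a constant rate we verify a Kolmogorov equation, as in \cite{NQR20,Zha24}. From \cite{MQR21} we take the idea of encoding a configuration by the hitting operator $V$ of a random walk. From \cite{Zha24} we take the idea of combining $V$ with a skew form $H$ that carries the boundary parameter, so that each transition is a perturbation of rank two. The final condition is encoded by a second hitting operator; see also \cite{LYZ26}.

Since $H$ depends on $\alpha$, formulas for different rates do not compose. The new step is Lemma~\ref{lem:switch}, which replaces $H$ by the form of another rate at the cost of one contour integral. Auxiliary contour variables of a similar kind occur in the multi-time formulas of \cite{BL19,JR21,Liu22}.

Section~\ref{sec:exact} proves Theorem~\ref{thm:main} and Section~\ref{sec:limit} proves Theorem~\ref{thm:limit}. The only result on TASEP that we quote is a theorem of \cite{DZ26}, used for one tightness bound, together with the elementary path representation that underlies it.

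\section{Solving the half-space TASEP with a changing rate}\label{sec:exact}

\subsection{Notation and the main result}

Write $x_1>\dots>x_N\ge0$ for the particles of a configuration $\eta$, and $N(y)=\#\{i:x_i\ge y\}$. Put
\[
\nu(y)=\max_{i\le p}\Big\{\Big\lceil\frac{h_*-s_i-y_i}2\Big\rceil-(y-y_i)_+\Big\},\quad\text{so that}\quad\mathcal A=\{N_t(y)\ge\nu(y)\ \text{for all }y\}.
\]
We use a complex variable $\zeta$ and the abbreviations
\[
z=\frac\zeta{1+\zeta},\qquad \xi=\frac{1-\zeta}{1+\zeta}=1-2z .
\]
The symbol $[\zeta^m]$ extracts a Laurent coefficient at $0$.

Let $X$ be the random walk with steps $0$ and $-1$, each of probability $1/2$. Let
\[
\tau=\min\{y\ge0:X_y>N(y)\},\qquad\sigma=\min\{y\ge0:X_y\le\nu(y)\},
\]
and define
\[
v_m(\zeta)=\EE_m\big[\zeta^{X_\tau}(2z)^\tau;\tau<\infty\big],\qquad
\tilde v_m(\zeta)=\EE_m\big[\zeta^{-X_\sigma}(2-2z)^\sigma;\sigma<\infty\big].
\]
Both are finite sums, since $\tau\le x_1+1$ and $\sigma\le y_p$ when they are finite.

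Fix integers $0\le n_j'\le n_j$ for $1\le j<k$. Let $M\ge1$ be any integer that is at least as large as all the $n_j$ and all the numbers $\nu(y)+y$. Vectors and matrices are indexed by $0,\dots,M$, and $1_{>n}$, $1_{\le n}$ denote coordinate projections. For $m,m'\ge1$ set
\[
V(m,m')=[\zeta^{m'}]v_m,\qquad\tilde V(m,m')=[\zeta^{-m'}]\tilde v_m,
\]
and let row $0$ and column $0$ of both matrices vanish.

For a rate $\alpha>0$ put $a=(1-\alpha)/\alpha>-1$, and
\[
\beta_0=\frac\zeta{\zeta-a},\qquad\beta_m=\zeta^m\ \ (m\ge1),\qquad
\hat H(\zeta)=\frac1{\zeta-a}-\frac\zeta{1-a\zeta}=\frac{1-\zeta^2}{(\zeta-a)(1-a\zeta)} .
\]
Let $Z$ be the matrix with $Z(0,0)=a$, $Z(m,m+1)=1$ and all other entries zero. Define
\begin{gather*}
H(m,m')=\sgn(m-m')\,a^{|m-m'|-1},\qquad G(m,m')=[\zeta^{m'}]\,\beta_m/\hat H,\\
U_t=\exp\big(-\tfrac t2(I-Z)(I+Z)^{-1}\big),
\end{gather*}
with $H(m,m)=0$ and $0^0=1$. We write $H_j,G_j,U_j$ for these matrices with rate $\alpha_j$ and time $t_j-t_{j-1}$.

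The kernel lives on $\mathcal X=\{(j,m):1\le j\le k,\ 1\le m\le n_j\}$, where $n_k=M$. We call $j$ the \emph{level}. Denote the two coordinates of $\CC^{\mathcal X}\otimes\CC^2$ at $(j,m)$ by $e_j(m)$ and $d_j(m)$, in this order. Extending by zero, we view $e_j$ and $d_j$ as linear maps from $\CC^{\mathcal X}\otimes\CC^2$ to $\CC^{M+1}$. Put $\omega_k=1$, and define further linear maps by downward recursion, with $1\le j<k$:
\begin{equation}\label{eq:rec}
\begin{aligned}
c_k&=d_k,& f_{k-1}&=U_k\big(c_k+G_k\tilde V^\T e_k\big),\\
c_j&=d_j+1_{>n_j}f_j,& f_{j-1}&=U_j\big(\omega_jc_j+\omega_j^{-1}G_je_j\big),\\
g_j&=1_{\le n_j'}d_j+1_{>n_j'}f_j,\qquad& g_0&=Vf_0 .
\end{aligned}
\end{equation}
Here $V$ belongs to the initial configuration. The kernel is
\begin{equation}\label{eq:K}
K=\sum_{j=1}^k\Big(g_{j-1}^\T H_jf_{j-1}+f_{j-1}^\T H_jg_{j-1}-g_{j-1}^\T H_jg_{j-1}-\omega_j^2\,c_j^\T H_jc_j\Big).
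\end{equation}

Each integral $\Phi(n,n')$ is itself a probability. Consider the following \emph{pruned process}. It evolves as TASEP between the times $t_j$. At time $t_j$, $1\le j<k$, it is killed unless it has at least $n_j$ particles. If it survives, all but its $n_j'$ rightmost particles are deleted.

\begin{theorem}\label{thm:pruned}
The probability that the pruned process survives and satisfies $\mathcal A$ is $\Phi(n,n')$.
\end{theorem}

Theorem~\ref{thm:main} follows at once. Indeed $1_{N\ge n}-1_{N\ge n+1}=1_{N=n}$, and pruning to $n$ particles has no effect when $N=n$.

\subsection{Properties of the operators}

Let $\mathcal F$ be the vector space with formal basis $\beta_0,\dots,\beta_M$, and identify its elements with row vectors. A power series without constant term is read in $\mathcal F$ by dropping the powers above $\zeta^M$. The matrix $Z$ is multiplication by $\zeta$ on $\mathcal F$, because $\zeta\beta_0=a\beta_0+\zeta$. Thus $U_t$ is multiplication by $e^{-t\xi/2}$. For a configuration $\eta$ with $N$ particles put $P=P_\eta=I-V$.

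\begin{lemma}\label{lem:ops}
\emph{(i)} $G$ is upper triangular and commutes with $Z$, and $(HG)(m,m')=1_{m=m'}$ for $m,m'\ge1$.

\emph{(ii)} The rows of $P$ with index $m>N$ vanish, and $Pf=f$ if $f$ is supported in $[0,N]$. For $n\le N$ we have $1_{\le n}P_\eta=P_{\eta|n}$, where $\eta|n$ consists of $x_1,\dots,x_n$.

\emph{(iii)} Let $\ell=\max(\nu(0),0)$. Then $\tilde V=\tilde V1_{[1,\ell]}$ and $1_{[1,\ell]}\tilde V=1_{[1,\ell]}$. If $N\ge\ell$, then
\[
\det\big[(P\tilde V)(m,m')\big]_{m,m'=1}^\ell=1\{N(y)\ge\nu(y)\text{ for all }y\}.
\]
\end{lemma}

\begin{proof}
(i) The matrix $G$ is multiplication by $1/\hat H$, which gives the first two claims. Since $\zeta^{l}\beta_0=\sum_{m\le l}a^{l-m}\beta_m$, row $m\ge1$ of $H$ is
\begin{equation}\label{eq:Hrow}
\zeta^{m-1}\beta_0-\frac{\zeta^{m+1}}{1-a\zeta},
\end{equation}
and division by $\hat H$ turns this into $\zeta^m$.

(ii) If $m>N$, then $\tau=0$ and $v_m=\zeta^m$. If $m\le N$ and $\tau<\infty$, then
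\begin{equation}\label{eq:hit}
(\tau,X_\tau)=(x_l+1,\,l)\quad\text{for some }1\le l\le m,
\end{equation}
and the corresponding term of $v_m$ vanishes at $0$ to order $l+x_l+1\ge N+1$. This proves the first sentence. The second holds because $v_m$ depends only on $x_1,\dots,x_m$.

(iii) We have $X_\sigma\le\ell$, and $\sigma=0$ if $1\le X_0\le\ell$. This gives the first sentence. For $1\le i\le\ell$ let $\mu_i=\max\{y:\nu(y)\ge i\}$. The $\mu_i$ are strictly decreasing, and the event in question says that $x_i\ge\mu_i$ for all $i\le\ell$. Put
\[
\mathsf c_i(m)=\binom{\mu_i}{m-i}=2^{\mu_i}\PP_m(X_{\mu_i}=i).
\]
From the definitions,
\begin{align*}
(\tilde V\mathsf c_i)(m)&=\EE_m\big[2^\sigma[\zeta^{X_\sigma-i}](1+\zeta)^{\mu_i-\sigma};\sigma<\infty\big],\\
(V\mathsf c_i)(m)&=\EE_m\big[2^\tau[\zeta^i]\zeta^{X_\tau}z^{\tau-\mu_i};\tau<\infty\big].
\end{align*}
By the Markov property, the part $\sigma\le\mu_i$ of the first expectation equals $2^{\mu_i}\PP_m(\sigma\le\mu_i,X_{\mu_i}=i)$. The same holds for the second expectation with $\tau$.

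Now $X_{\mu_i}=i$ forces $\sigma\le\mu_i$, while $\sigma>\mu_i$ forces $X_\sigma<i$ and contributes nothing. Hence $\tilde V\mathsf c_i=\mathsf c_i$. The matrix $[\mathsf c_i(m)]_{m,i=1}^\ell$ is unitriangular, so our determinant equals $\det[(P\mathsf c_i)(m)]_{m,i=1}^\ell$.

If $l\le i$ and $x_l\ge\mu_l$, then $l+x_l+1>i+\mu_i$, so the hitting point \eqref{eq:hit} does not contribute to $V\mathsf c_i$. If all the inequalities $x_l\ge\mu_l$ hold, it follows that $(P\mathsf c_i)(m)=1_{m=i}$ for $m\le i$, and the determinant is $1$. Otherwise let $i$ be the first index with $x_i<\mu_i$. A hitting point with $\tau>\mu_i$ has $l<i$, so it does not contribute. Moreover $X_{\mu_i}=i$ forces $\tau\le\mu_i$, because $N(\mu_i)<i$. Hence $V\mathsf c_i=\mathsf c_i$, and column $i$ vanishes.
\end{proof}

From now on we treat the coordinates $e_j(m),d_j(m)$ as anticommuting generators. A \emph{linear vector} is a vector whose entries are linear combinations of generators. For such vectors write $f\cdot g=\sum_mf(m)g(m)=-g\cdot f$ and $H[f]=\frac12f\cdot Hf$. Then $H[f+g]=H[f]+H[g]+f\cdot Hg$. Define
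\[
W_\eta(f)=H[f]-H[P_\eta f].
\]
The Berezin integral $\int_{e,d}$ extracts the coefficient of $\prod_me(m)d(m)$. We use the following standard facts; see \cite[Appendix A]{CSS13}. The integral is invariant under linear substitutions of determinant one. We have $\int_{e,d}\exp(e\cdot Ad)=\det A$. If $\psi$ is a linear vector free of $e$ and $d$, and $F$ is free of $e$, then
\begin{equation}\label{eq:delta}
\int_{e,d}\exp\big(e\cdot(d-\psi)\big)F(d)=F(\psi).
\end{equation}
Finally, Gaussian integrals are Pfaffians. For the kernel \eqref{eq:K} this reads
\begin{equation}\label{eq:gauss}
\Pf(J+K)=\int\exp\sum_{j=1}^k\Big(e_j\cdot d_j-\omega_j^2H_j[c_j]+H_j[f_{j-1}]-H_j[f_{j-1}-g_{j-1}]\Big).
\end{equation}

\subsection{Kolmogorov equation}

\begin{proposition}\label{prop:kol}
Let $\eta(t)$ be the half-space TASEP with constant rate $\alpha$, started from $\eta$. For every linear vector $f$,
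\[
\EE\exp W_{\eta(t)}(f)=\exp W_\eta(U_tf).
\]
\end{proposition}

\begin{proof}
Let $\mathcal L$ be the generator and $\mathcal L_b$ the part of it that moves particles.

\emph{Step 1: the rows of $P$.} Define $\varphi(y,m)=\zeta^mz^y$ for $m\le0$, $\varphi(y,m)=0$ for $m>N(y)$, and
\begin{equation}\label{eq:phi}
\varphi(y,m)=\varphi(y+1,m)+\varphi(y+1,m-1)\qquad\text{for }m\le N(y).
\end{equation}
The function $\zeta^mz^y$ satisfies this recursion everywhere. Iterating the recursion for the difference $\zeta^mz^y-\varphi(y,m)$ gives $\varphi(0,m)=\zeta^m-v_m$. So the rows of $P$ are $\beta_0$ and $\varphi(0,m)$, $m\ge1$.

We claim that
\begin{equation}\label{eq:bulk}
\mathcal L_b\varphi(y,m)=-(1-z)\varphi(y,m)+\varphi(y+1,m-1)
\end{equation}
for $m=0$, and for $1\le m\le N$ and $y\le x_m+1$. For $m=0$ both sides vanish. Let $m\ge1$ and $y=x_m+1$. Then $\varphi(y,m)=0$, and only the jump of particle $m$ changes this value, namely to $\varphi(y+1,m-1)$. If that jump is blocked, then $\varphi(y+1,m-1)=0$. So \eqref{eq:bulk} holds here. For $y\le x_m$ the relation \eqref{eq:phi} persists after every jump, so \eqref{eq:bulk} at $(y,m)$ is the sum of \eqref{eq:bulk} at $(y+1,m)$ and at $(y+1,m-1)$. The claim follows by induction.

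A jump adds a single point to the region $\{m\le N(y)\}$. By \eqref{eq:phi}, it therefore changes all the $\varphi(0,m)$ by scalar multiples of one element of $\mathcal F$.

\emph{Step 2: the skew form.} Define elements of $\mathcal F$ by
\[
u_0=\beta_0,\quad u_m=au_{m-1}+\varphi(0,m),\qquad q_0=(1-z)\beta_0,\quad q_m=aq_{m-1}+\varphi(1,m-1).
\]
With $u\wedge u'=u\otimes u'-u'\otimes u$, the matrix $\Sigma=P^\T HP$ is the tensor
\[
\Sigma=\sum_{m=1}^N\varphi(0,m)\wedge u_{m-1}=\sum_{m=1}^Nu_m\wedge u_{m-1}.
\]
We have $q_0+q_1=(1+\zeta)^{-1}((1+a)\beta_0+\zeta)=\beta_0$. Hence \eqref{eq:phi} and \eqref{eq:bulk} give
\[
u_m=q_m+q_{m+1},\qquad\mathcal L_bu_m=-(1-z)u_m+q_m,\qquad0\le m\le N .
\]
By the end of Step 1, a jump changes all the $u_m$ by multiples of one element, whose wedge product with itself is zero. So $\mathcal L_b$ acts on $\Sigma$ by the Leibniz rule. Put $D=\frac12(\xi\otimes1+1\otimes\xi)$. Since
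\[
q_m\wedge u_{m-1}+u_m\wedge q_{m-1}-u_m\wedge u_{m-1}=q_m\wedge q_{m-1}-q_{m+1}\wedge q_m,
\]
we obtain
\[
\mathcal L_b\Sigma=-D\Sigma+q_1\wedge q_0-q_{N+1}\wedge q_N .
\]
Here $q_{N+1}\wedge q_N=\varphi(1,N)\wedge q_N$, which vanishes if site $0$ is occupied. If site $0$ is empty, an injection adds
\[
\varphi(1,N)\wedge u_N=(1+a)\,\varphi(1,N)\wedge q_N
\]
to $\Sigma$, and $\alpha(1+a)=1$. In both cases $\mathcal L\Sigma=-D\Sigma+q_1\wedge q_0$.

The term $q_1\wedge q_0$ does not depend on $\eta$. If $N\ge M$, then $\Sigma=H$ before and after every transition. Hence $q_1\wedge q_0=DH$, and for all $\eta$
\begin{equation}\label{eq:eigen}
\mathcal L(H-\Sigma)=-D(H-\Sigma).
\end{equation}

\emph{Step 3: the exponential.} Equation \eqref{eq:eigen} says that $(\partial_t-\mathcal L)W_\eta(U_tf)=0$. Every transition changes $\Sigma$ by a single wedge product. It thus changes $W_\eta(U_tf)$ by a product of two linear forms in the generators, and such a product has square zero. Therefore $\mathcal Le^W=e^W\mathcal LW$, and $\exp W_\eta(U_tf)$ solves the backward equation. It is bounded on bounded time intervals, because $P_\eta$ takes finitely many values for fixed $M$. The chain does not explode, so $\exp W_{\eta(s)}(U_{t-s}f)$ is a martingale on $[0,t]$.
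\end{proof}

\subsection{Initial condition and change of rate}

For linear vectors $e,c$ with $e(0)=c(0)=0$, put
\[
Q_\eta(e,c)=e\cdot c-H[c]+W_\eta(c+Ge).
\]

\begin{lemma}\label{lem:key}
Every monomial of $\exp Q_\eta(e,c)$ has degree at most $N$ in the entries of $c$. If $e$ is supported in $[1,N]$, then $Q_\eta(e,c)=e\cdot Pc-H[Pc]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ops}(i), $H[c+Ge]=H[c]+H[Ge]-e\cdot c$. Hence
\[
Q_\eta(e,c)=H[Ge]-H[Pc+PGe].
\]
So $c$ enters only through the anticommuting elements $(Pc)(m)$, $1\le m\le N$, which proves the first claim. If $e$ is supported in $[1,N]$, then $Ge$ is supported in $[0,N]$, so $PGe=Ge$. Expanding $H[Pc+Ge]$ as before gives the second claim.
\end{proof}

The next lemma is the initial condition for the Kolmogorov equation.

\begin{lemma}\label{lem:final}
With $e=e_k$ and $d=d_k$,
\[
\int_{e,d}\exp\big(e\cdot d-H[d]+W_\eta(d+G\tilde V^\T e)\big)=1\{N(y)\ge\nu(y)\text{ for all }y\}.
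\]
\end{lemma}

\begin{proof}
Let $A=I+1_{>\ell}\tilde V$, which is unitriangular, and substitute $d=Ad'$, $e'=A^\T e$. Then $e\cdot d=e'\cdot d'$ and $\tilde V^\T e=1_{\le\ell}e'$. The entries $e'(m)$ with $m>\ell$ occur only in $e'\cdot d'$. By \eqref{eq:delta} we may therefore set $d'(m)=0$ for $m>\ell$. What remains is $\int_{e',d'}\exp Q_\eta(e',\tilde Vd')$, with $e',d'$ supported in $[1,\ell]$.

If $N<\ell$, this vanishes by the degree bound of Lemma~\ref{lem:key}, and so does the indicator. If $N\ge\ell$, the exponent is $e'\cdot P\tilde Vd'-H[P\tilde Vd']$. A monomial containing every $e'(m)$ takes all of its factors $d'(m)$ from the first term. So the integral is the determinant in Lemma~\ref{lem:ops}(iii).
\end{proof}

We now pass from one rate to another. Let $H'$ and $W'$ belong to a second rate $\alpha'$, while $Q_\eta$ still belongs to $\alpha$. The matrix $P_\eta$ is the same for both rates.

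\begin{lemma}\label{lem:switch}
Let $0\le n'\le n\le M$, let $e,d$ be vectors of generators indexed by $[1,n]$, and let $f$ be a linear vector free of $e$, $d$ and $\omega$. Put $c=d+1_{>n}f$ and $g=1_{\le n'}d+1_{>n'}f$. Then
\[
\oint\frac{d\omega}{2\pi i\,\omega}\int_{e,d}\exp\Big(Q_\eta(\omega^{-1}e,\omega c)+H'[f]-H'[f-g]\Big)=1_{N\ge n}\,\exp W'_{\eta|n'}(f).
\]
\end{lemma}

\begin{proof}
Only the monomials of $\exp Q_\eta$ with degree $n$ in $e$ contribute. Such a monomial of degree $l$ in $c$ carries the factor $\omega^{l-n}$. If $N<n$, then $l<n$ by Lemma~\ref{lem:key}, and the constant term in $\omega$ is zero.

Let $N\ge n$. Then $Q_\eta(\omega^{-1}e,\omega c)=e\cdot Pc-\omega^2H[Pc]$. The constant term of its exponential is $\exp(e\cdot Pc)=\exp(e\cdot(d+P1_{>n}f))$. By \eqref{eq:delta}, the integral substitutes $d=-1_{\le n}P1_{>n}f$. After this substitution, Lemma~\ref{lem:ops}(ii) gives
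\[
f-g=1_{\le n'}(f-d)=1_{\le n'}\big(1_{\le n}f+P1_{>n}f\big)=1_{\le n'}Pf=P_{\eta|n'}f .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pruned}]
We integrate \eqref{eq:gauss} one level at a time, starting with level $1$. Write $W^j,Q^j$ for the forms with rate $\alpha_j$. Let $\eta_j^-$ and $\eta_j$ be the pruned process just before and just after the operation at $t_j$. Let $I_j$ be the indicator that it survives $t_1,\dots,t_j$.

Suppose that the levels below $j$ and the variables $\omega_1,\dots,\omega_{j-1}$ have been integrated out. We claim that the summands of \eqref{eq:gauss} with index less than $j$, together with $H_j[f_{j-1}]-H_j[f_{j-1}-g_{j-1}]$, have then produced the factor
\[
\EE\big[I_{j-1}\exp W^j_{\eta_{j-1}}(f_{j-1})\big].
\]
For $j=1$ this holds because $f_0-g_0=Pf_0$. Assume it for some $j<k$. By Proposition~\ref{prop:kol} and the Markov property, the factor equals
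\[
\EE\big[I_{j-1}\exp W^j_{\eta_j^-}(\omega_jc_j+\omega_j^{-1}G_je_j)\big].
\]
We have $e_j\cdot d_j=e_j\cdot c_j$. So the two remaining terms of summand $j$ complete this exponent to $Q^j_{\eta_j^-}(\omega_j^{-1}e_j,\omega_jc_j)$. The only other occurrence of $e_j,d_j,\omega_j$ is through $g_j$, and Lemma~\ref{lem:switch} gives the claim for $j+1$.

At $j=k$, Proposition~\ref{prop:kol} and Lemma~\ref{lem:final} give $\EE[I_{k-1}1_{\mathcal A}]$.
\end{proof}

\section{Scaling limit with a time-dependent boundary parameter}\label{sec:limit}

Until Section~\ref{sec:tails}, $\rho$ is the step function of Theorem~\ref{thm:limit}(a). We fix the thresholds $S_i$ and real numbers $r_j\le r_j'$, $1\le j<k$.

\subsection{The limiting kernel}

Define
\[
E_j(w)=e^{(T_j-T_{j-1})w^3/3},\qquad\hat{\mathbf H}_j(w)=\frac{2w}{\rho_j^2-w^2},\qquad\mathbf H_j(x,x')=\sgn(x'-x)e^{-\rho_j|x-x'|}.
\]
Let $\mathbf B$ be a Brownian motion with diffusion coefficient $2$. Put $\boldsymbol\tau=\inf\{Y\ge0:\mathbf B(Y)\le\mathfrak h(Y)\}$ and $\boldsymbol\sigma=\min\{Y_i:\mathbf B(Y_i)\ge S_i\}$, and
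\[
\mathbf v_x(w)=\EE_x\big[e^{w\mathbf B(\boldsymbol\tau)-\boldsymbol\tau w^2};\boldsymbol\tau<\infty\big],\qquad
\tilde{\mathbf v}_x(w)=\EE_x\big[e^{-w\mathbf B(\boldsymbol\sigma)-\boldsymbol\sigma w^2};\boldsymbol\sigma<\infty\big].
\]
Let $\Gamma_j$ consist of the two rays from $A+j$ in the directions $e^{\pm i\pi/5}$, oriented upwards, where $A$ is a sufficiently large constant.

The kernel acts on the set of pairs $\mathsf y=(j,b)$ with $b\ge r_j$ if $j<k$ and $b\in\RR$ if $j=k$, with Lebesgue measure. To each $\mathsf y$ we attach functions and measures whose values are row vectors in $\CC^2$. Start from
\[
F_j(w)=\Big(\omega_j^{-1}\frac{e^{-wb}}{\hat{\mathbf H}_j(w)},\ \omega_je^{-wb}\Big),
\]
with $\tilde{\mathbf v}_b(w)$ in place of $e^{-wb}$ in the first entry if $j=k$. Put $F_l=0$ for $l>j$, and define recursively
\begin{equation}\label{eq:recfp}
\begin{aligned}
\mathbf f_{l-1}(x)&=\int_{\Gamma_l}e^{wx}E_l(w)F_l(w)\frac{dw}{2\pi i},\\
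F_l(w)&=\omega_l\int_{x<r_l}e^{-wx}\,\mathbf f_l(x)\,dx\qquad(1\le l<j),\\
\mathbf f^H_{l-1}(x)&=\int_{\Gamma_l}e^{wx}\hat{\mathbf H}_l(w)E_l(w)F_l(w)\frac{dw}{2\pi i}+e^{\rho_lx}E_l(\rho_l)F_l(\rho_l).
\end{aligned}
\end{equation}
With $\mathsf D_b$ the unit mass at $b$, set $\mathbf c_j=(0,\mathsf D_b)$ and, if $j<k$, $\mathbf g_j=(0,1_{b\ge r_j'}\mathsf D_b)$. For $l>j$ set $\mathbf c_l=\mathbf g_l=0$. The remaining measures are, for $1\le l<j$,
\[
\mathbf c_l=1_{x<r_l}\mathbf f_l\,dx,\qquad\mathbf g_l=1_{x<r_l'}\mathbf f_l\,dx,\qquad
\mathbf g_0=\Big(\int_{\Gamma_1}\mathbf v_x(w)E_1(w)F_1(w)\frac{dw}{2\pi i}\Big)dx .
\]
Marking the objects attached to $\mathsf y'$ with a prime, we define
\begin{multline}\label{eq:Kfp}
K^\fp(\mathsf y,\mathsf y')=\sum_{l=1}^k\bigg\{\int\mathbf g_{l-1}(dx)^\T\,\mathbf f^{H\prime}_{l-1}(x)-\int\mathbf f^H_{l-1}(x)^\T\,\mathbf g'_{l-1}(dx)\\
-\iint\mathbf H_l(x,x')\Big[\mathbf g_{l-1}(dx)^\T\mathbf g'_{l-1}(dx')+\omega_l^2\,\mathbf c_l(dx)^\T\mathbf c_l'(dx')\Big]\bigg\}.
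\end{multline}
The estimates below show that these integrals and the series \eqref{eq:series} converge absolutely.

\subsection{Transformation of the kernel}

Take $t_j=2\delta^{-3}T_j$, and let $\mathcal A=\{\bh^\ep(T,Y_i)\le S_i\text{ for all }i\}$. Give the index $m$ at level $j$, $0\le j\le k$, the coordinate
\[
x=\delta(h_*-2m)+\delta^{-2}T_j .
\]
These coordinates form a lattice of mesh $2\delta$. Let $n_j$ and $n_j'$ be the smallest indices whose coordinates are at most $r_j$ and $r_j'$, and write $\Phi^\ep(r,r')=\Phi(n,n')$. Survival at $t_j$ then means $\bh^\ep(T_j,0)\le r_j$. Since $h_*\ge\max h(0,\cdot)$, the numbers $\delta h_*$ are bounded below. So $n_j'\ge0$ for small $\ep$. With $M$ large, the indices $1,\dots,M$ at each level $j\ge1$ cover an interval of coordinates that exhausts $\RR$.

Fix a column of the matrices \eqref{eq:rec}. Put $\mathcal E_l=e^{-(t_l-t_{l-1})\xi/2}$ and
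\[
\mathsf F_l(\zeta)=\omega_l\sum_mc_l(m)\zeta^{-m}+\frac{\omega_l^{-1}}{\hat H_l(\zeta)}\sum_me_l(m)\zeta^{-m},
\]
with $\tilde v_m$ in place of $\zeta^{-m}$ in the second sum if $l=k$. For $m\ge1$ and $a_l\ne0$,
\begin{equation}\label{eq:res}
\begin{gathered}
f_{l-1}(m)=\Res_0\,\zeta^{m-1}\mathcal E_l\mathsf F_l,\qquad g_0(m)=\Res_0\,\zeta^{-1}v_m\mathcal E_1\mathsf F_1,\\
(H_lf_{l-1})(m)=\Res_0\,\zeta^{m-1}\hat H_l\mathcal E_l\mathsf F_l+a_l^{m-1}\mathcal E_l(a_l)\mathsf F_l(a_l).
\end{gathered}
\end{equation}
The first line holds because $U_l$ and $G_l$ are multiplication operators. For the $e_l$ part of the second line, use Lemma~\ref{lem:ops}(i) and the fact that $1/\hat H_l$ vanishes at $a_l$. For the $c_l$ part use \eqref{eq:Hrow} and the following observation. If $F$ is holomorphic near $0$ and $a$, and $m'\ge1$, the coefficient of $\beta_{m'}$ in $F\beta_0$ is $(\Res_0+\Res_a)F\zeta^{-m'}/(\zeta-a)$. This is clear for monomials, and follows in general by polynomial interpolation. The entries with $m=0$ do not enter $K$, since $g_l(0)=c_l(0)=0$.

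Substitute $\zeta=e^{-2\delta w}$, so that $\xi=\tanh\delta w$. A residue at $0$ against $d\zeta/\zeta$ becomes $2\delta\int dw/(2\pi i)$, taken upwards over one period $|\Im w|\le\pi/(2\delta)$ in the region $\Re w>1+\max_j|\rho_j|$. Divide $\mathsf F_l$ by $e^{w(\delta h_*+\delta^{-2}T_l)}$. Regard $c_l,g_l$ as measures on the lattice and $f_l/(2\delta)$ as a density. Finally divide the $e$-columns by $2\delta$, that is, write
\[
K=\begin{pmatrix}2\delta&0\\0&1\end{pmatrix}K^\ep\begin{pmatrix}2\delta&0\\0&1\end{pmatrix}.
\]
Then $\Pf(J+K)$ is the series \eqref{eq:series} for $K^\ep$, with mass $2\delta$ at each lattice point.

By \eqref{eq:res}, $K^\ep$ is given by the formulas that define $K^\fp$, with the following replacements. The measure $dx$ is the lattice measure, $r_l$ and $r_l'$ are rounded down to the lattice, and the contours run over one period. With $\tilde w=\delta^{-1}\tanh\delta w$ and $w_l=\delta^{-1}\operatorname{artanh}\delta\rho_l$, the ingredients are
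\begin{gather*}
E^\ep_l(w)=e^{(T_l-T_{l-1})\delta^{-2}(w-\tilde w)},\qquad\hat{\mathbf H}_l^\ep(w)=(1+\delta\rho_l)^2\,\hat{\mathbf H}_l(\tilde w),\\
\mathbf H_l^\ep(x,x')=a_l^{-1}\sgn(x'-x)e^{-w_l|x-x'|},\\
\mathbf v^\ep_x(w)=\EE_x\big[e^{wB_\tau}(\cosh\delta w)^{-\tau};\tau<\infty\big],\qquad
\tilde{\mathbf v}^\ep_x(w)=\EE_x\big[e^{-wB_\sigma}(\cosh\delta w)^{-\sigma};\sigma<\infty\big].
\end{gather*}
The last term of \eqref{eq:recfp} is evaluated at $w_l$ and multiplied by $a_l^{-1}$. Here $B$ is the symmetric walk with steps $\pm\delta$, and $\tau$ is the first $y$ with $B_y<\delta h(0,y)$. The time $\sigma$ is the first $y$ with $B_y\ge\min_i(S_i^\ep+\delta|y-y_i|)$, where $S_i-2\delta<S_i^\ep\le S_i$. Sums against $\mathbf g_0$ may be extended to the whole lattice, since $v_m=0$ for $m\le0$.

\subsection{Convergence of the kernel}

In this subsection $F_l,\mathbf f_l,\mathbf f_l^H,\mathbf c_l,\mathbf g_l$ denote the lattice objects. Constants do not depend on $\ep$, which is small, or on $\omega$, $b$ and $x$. Fix
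\[
\lambda_*>1+\max_j|\rho_j|+\frac{2Y_p}{T_k-T_{k-1}},\qquad\lambda_j=\lambda_*+k+1-j\quad(0\le j\le k+1).
\]

We need two families of contours: vertical lines, and the following curves. Let $\gamma$ leave $0$ along the rays of argument $\pm\pi/5$ for a short fixed distance, and then follow the level set of
\[
|\cosh u|^2=1+\sinh^2\Re u-\sin^2\Im u
\]
up to $\Im u=\pm\pi/2$. This is a Lipschitz graph over the imaginary axis. On the upper level curve $d(u-\tanh u)=i\tanh u\;d\arg\cosh u$ and $\Im\tanh u\ge0$, so $\Re(u-\tanh u)$ decreases. Together with Taylor expansion on the rays, this gives
\[
\Re(u-\tanh u)\le-c|u|^3,\qquad|\cosh u|^2\ge1+c|u|^2\qquad(u\in\gamma).
\]
Put $\Gamma_l^\ep=A+l+\delta^{-1}\gamma$. The shift by $A+l$ changes $\delta^{-2}(w-\tilde w)$ by $O_A(|w|^2)$, and it increases $|\cosh\delta w|^2$ by at least $\delta^2(A+l)^2$. Hence, on $\Gamma_l^\ep$,
\begin{equation}\label{eq:wedge}
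|E_l^\ep(w)|\le Ce^{-c|w|^3},\qquad|\cosh\delta w|\ge e^{c_1\delta^2|w|^2},\qquad|\hat{\mathbf H}_l^\ep(w)|^{\pm1}\le C|w|,
\end{equation}
with $c_1$ independent of $A$. We fix $A\ge\lambda_0$ with $2c_1A^2\ge2C_0A+\lambda_0^2$.

\begin{lemma}\label{lem:walk}
For $w\in\Gamma_1^\ep$ we have $|\mathbf v_x^\ep(w)|\le e^{2C_0|w|-\lambda_0|x|}$. There is $c_2>0$ such that for each $\lambda>0$,
\begin{equation}\label{eq:sigma}
\EE_b\big[e^{-\lambda B_\sigma};\sigma<\infty\big]\le C_\lambda\,e^{-\lambda b_+-c_2b_-^2}.
\end{equation}
For almost every $x$ and all lattice points $x_\ep\to x$, we have $\mathbf v^\ep_{x_\ep}\to\mathbf v_x$ on $\Gamma_1$ and $\tilde{\mathbf v}^\ep_{x_\ep}\to\tilde{\mathbf v}_x$ on $\Gamma_k$.
\end{lemma}

\begin{proof}
Put $\bar\tau=\delta^2\tau/2$. By \eqref{eq:UC}, $B_\tau\le C_0(1+\bar\tau)$. For either sign, \eqref{eq:wedge} and the choice of $A$ give
\[
\big|e^{wB_\tau}(\cosh\delta w)^{-\tau}\big|\le e^{\pm\lambda_0B_\tau+2C_0|w|(1+\bar\tau)-2c_1|w|^2\bar\tau}\le e^{2C_0|w|}\,e^{\pm\lambda_0B_\tau-\lambda_0^2\bar\tau}.
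\]
The processes $e^{\pm\lambda B_y-\lambda^2\delta^2y/2}$ are supermartingales, and the first bound follows. They also give \eqref{eq:sigma} for $b\ge0$, because $\sigma\le2\delta^{-2}Y_p$ when it is finite. For $b<0$, use $B_\sigma\ge\min_iS_i-1$ and Hoeffding's maximal inequality.

For the convergence, couple the rescaled increments of $B$ so that they converge locally uniformly to a Brownian motion $\mathbf B^0$ started at $0$. Let $\boldsymbol\tau(x)$ be the hitting time for $x+\mathbf B^0$. The two parts of UC convergence give $\liminf\bar\tau\ge\boldsymbol\tau(x)$ and $\limsup\bar\tau\le\boldsymbol\tau(x')$ for every $x'>x$. The function $\boldsymbol\tau(\cdot)$ is monotone, so it has countably many jumps. By Fubini's theorem, for almost every $x$ we have $\bar\tau\to\boldsymbol\tau(x)$ almost surely. The display above bounds the integrand by $e^{2C_0|w|-\lambda_0^2\bar\tau}$, so dominated convergence applies, also on $\{\boldsymbol\tau=\infty\}$. The reflected argument treats $\sigma$.
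\end{proof}

\begin{lemma}\label{lem:bound}
For a suitable $C_2$, put
\[
\mathsf W_1(j,b)=e^{-\lambda_jb_+-c_2b_-^2},\qquad\mathsf W_2(j,b)=e^{\lambda_{j+1}b_++C_2b_-^{3/2}}.
\]
Then $|K^\ep_{ii'}(\mathsf y,\mathsf y')|\le C\,\mathsf W_i(\mathsf y)\mathsf W_{i'}(\mathsf y')$ for $i,i'\in\{1,2\}$. Moreover $K^\ep\to K^\fp$ at almost every $(\mathsf y,\mathsf y')$ and at almost every diagonal point.
\end{lemma}

\begin{proof}
Fix $\mathsf y=(j,b)$ and one of its two components, and let $\mathsf W$ be the corresponding weight.

\emph{Vertical lines.} On $\Re w=\lambda\ge\lambda_*$, with $\lambda$ fixed, put $\chi=\sin^2(\delta\Im w)/|\cosh\delta w|^2$. Then $\chi\ge c\delta^2(\Im w)^2$ and
\begin{gather*}
\Re\tanh\delta w=(1+\chi)\tanh\delta\lambda,\qquad|\tanh\delta w|^2=(1+\chi)\tanh^2\delta\lambda+\chi,\\
|\cosh\delta w|^{-2}\le1+\chi.
\end{gather*}
Consequently
\[
|E_l^\ep|\le Ce^{-\frac34(T_l-T_{l-1})\lambda\chi/\delta^2},\quad|\hat{\mathbf H}_l^\ep|^{\pm1}\le C(1+\chi/\delta^2),\quad|\cosh\delta w|^{-\sigma}\le e^{Y_p\chi/\delta^2}.
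\]
By \eqref{eq:sigma} and the choice of $\lambda_*$, the integrals of $|E_j^\ep F_j|$ and $|\hat{\mathbf H}_j^\ep E_j^\ep F_j|$ along the line are at most $C_\lambda\mathsf W$ whenever $\lambda\ge\lambda_j$. So $|\mathbf f_{j-1}(x)|\le C_\lambda e^{\lambda x}\mathsf W$ for all such $\lambda$. Summing over $x<r_{j-1}$ shows that $|F_{j-1}|\le C\mathsf W$ on every fixed vertical strip. Repeating the argument, we find for all $l\le j$ and $\lambda\ge\lambda_j$ that
\begin{equation}\label{eq:fbound}
|\mathbf f_{l-1}(x)|\le C_\lambda e^{\lambda x}\,\mathsf W,\qquad|\mathbf f^H_{l-1}(x)|\le Ce^{\lambda_l|x|}\,\mathsf W .
\end{equation}
For the second bound we use the line $\Re w=\lambda_l$, and for its residue term we use $|F_l(w_l)|\le C\mathsf W$. When $l=j$ this last bound holds because the first component of $F_j(w_j)$ is zero and the second has modulus at most $e^{\lambda_*|b|}$.

\emph{The curves $\Gamma_l^\ep$.} These are needed for $\mathbf g_0$, since $\tau$ is unbounded. On $\Gamma_j^\ep$ the first component of $F_j$ is bounded by $Ce^{C|w|}\mathsf W_1$. This uses that $b$ is bounded below if $j<k$; if $j=k$ it uses \eqref{eq:sigma} and the lower bound on $B_\sigma$. The second component is bounded by $e^{|w|b_-}$. By \eqref{eq:wedge}, for a suitable $C_2$ and every fixed $C'$,
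\begin{equation}\label{eq:Fbound}
\int_{\Gamma_l^\ep}|E_l^\ep F_l|\,e^{C'|w|}\,|dw|\le C\,\mathsf W
\end{equation}
holds for $l=j$. For $l<j$ and $w\in\Gamma_l^\ep$, take the contour for $\mathbf f_l$ far to the right, sum the geometric series in $x$, and move the contour back. This gives
\[
F_l(w)=\omega_l\int_{\Gamma_{l+1}^\ep}\frac{2\delta\,e^{(w'-w)r_l}}{e^{2\delta(w'-w)}-1}\,E_{l+1}^\ep(w')F_{l+1}(w')\frac{dw'}{2\pi i}.
\]
The two contours are at distance at least $c$ modulo $i\pi/\delta$, so $2\delta/(e^{2\delta(w'-w)}-1)$ is bounded. By downward induction, $|F_l(w)|\le Ce^{C|w|}\mathsf W$ on $\Gamma_l^\ep$, and \eqref{eq:Fbound} holds for all $l$. By Lemma~\ref{lem:walk}, the density of $\mathbf g_0$ is thus bounded by $Ce^{-\lambda_0|x|}\mathsf W$.

\emph{Conclusion.} This bound, \eqref{eq:fbound}, and the inequality $e^{\lambda_{j+1}|b|}\le C\mathsf W_2$ for the atoms give
\[
\int e^{\lambda_l|x|}\,|\mathbf g_{l-1}|(dx)+\int e^{\lambda_*|x|}\,|\mathbf c_l|(dx)\le C\,\mathsf W\qquad(1\le l\le k).
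\]
Also $|\mathbf H_l^\ep(x,x')|\le Ce^{\lambda_*(|x|+|x'|)}$. Inserting these estimates in \eqref{eq:Kfp} proves the bound on $K^\ep$.

On any bounded set, $\Gamma_l^\ep$ coincides with $\Gamma_l$ for small $\ep$. The ingredients converge pointwise, with the almost-everywhere provisos of Lemma~\ref{lem:walk} and away from the jumps of the indicators and of $\mathbf H_l$. The bounds above justify dominated convergence in each successive contour integral and lattice sum.
\end{proof}

\subsection{Convergence of the Fredholm Pfaffian}\label{sec:tails}

\begin{proposition}\label{prop:conv}
For all $r\le r'$ we have $\Phi^\ep(r,r')\to\Phi^\fp(r,r')$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bound} and Hadamard's inequality, the Pfaffian in the $l$-th term of \eqref{eq:series} is bounded by $C^l(2l)^{l/2}\prod_i\mathsf W_1(\mathsf y_i)\mathsf W_2(\mathsf y_i)$. Since $\mathsf W_1\mathsf W_2\le Ce^{-|b|}$, dominated convergence applies to the series and to the integrals over $\omega$.
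\end{proof}

To remove the pruning we need monotonicity and tightness. Drive the process by Poisson clocks. A ring at $y\ge1$ attempts a jump from $y-1$ to $y$, and a ring at $0$ attempts an injection. Then
\begin{equation}\label{eq:path}
\begin{gathered}
h(t,y)=\max_{\pi(t)=y}\big\{h(0,\pi(0))-\operatorname{cost}(\pi)\big\},\\
\operatorname{cost}(\pi)=\operatorname{Var}(\pi)+2\,\#\{\text{rings on the graph of }\pi\},
\end{gathered}
\end{equation}
where $\pi:[0,t]\to\ZZ_{\ge0}$ and $\operatorname{Var}$ is total variation \cite[Section 1.1.1]{DZ26}. This is a deterministic identity, which can be checked one ring at a time. It shows that the evolution preserves the order of height functions, commutes with vertical shifts, and is lowered by additional rings.

We use the following case of \cite[Theorem 1.3]{DZ26}. Let $\alpha\equiv1$, and let $\mathcal C^\ep(Y',Y,T)$ be the least cost of a path from $\lfloor2\delta^{-2}Y'\rfloor$ at time $0$ to $\lfloor2\delta^{-2}Y\rfloor$ at time $2\delta^{-3}T$. Then $\delta^{-2}T-\delta\,\mathcal C^\ep$ converges in distribution to a finite continuous random function, uniformly on compact subsets of $\{Y',Y\ge0,\ T>0\}$.

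\begin{lemma}\label{lem:tight}
Fix $R,T>0$ and $Y\ge0$. Uniformly over measurable $\rho$ with $|\rho|\le R$, the variables $\bh^\ep(T,Y)$ are tight as $\ep\to0$, and $\PP(\bh^\ep(T,Y)>S)\le Ce^{-S/2}$ for $S\ge1$.
\end{lemma}

\begin{proof}
For the upper tail, monotonicity reduces us to $\rho\equiv-R$, so that $k=p=1$. The threshold enters the proof of Lemma~\ref{lem:bound} only through \eqref{eq:sigma} and the lower bound on $B_\sigma$. Now $B_\sigma\ge S-1\ge0$. So the left side of \eqref{eq:sigma} is at most $\min(C_\lambda e^{-\lambda b},e^{-\lambda(S-1)})$ for $b\ge0$, and at most $e^{-\lambda(S-1)-c_2b^2}$ for $b<0$. Hence Lemma~\ref{lem:bound} holds with $e^{(b_+-S)/2}\mathsf W_1$ in place of $\mathsf W_1$, with constants independent of $S$. The terms $l\ge1$ of \eqref{eq:series} then sum to at most $Ce^{-S/2}$ in absolute value.

For the lower tail, compare with $\alpha\equiv1$. Choose a convergent sequence $Y'_\ep$ along which $\bh^\ep(0,Y'_\ep)$ stays bounded, and apply \eqref{eq:path} and the quoted theorem.
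\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}(a)]
Fix $\theta>0$ and define a modified process $\bh^{\ep,\theta}$ using the same clocks. If at time $T_j$, $j<k$, its height at the origin lies in $(r_j-\theta,r_j]$ with $r_j\in\theta\ZZ$, we delete its leftmost particles for as long as that height stays at most $r_j$. This raises the rescaled height function by at most $\theta$. Hence, at all times and positions,
\begin{equation}\label{eq:sandwich}
\bh^\ep\le\bh^{\ep,\theta}\le\bh^\ep+k\theta .
\end{equation}
By Theorem~\ref{thm:pruned} and inclusion--exclusion, the probability that the modified process uses a given vector $r$ and satisfies $\mathcal A$ is $\sum_\iota(-1)^{|\iota|}\Phi^\ep(r-\theta\iota,r)$ for small $\ep$. The random vector $r$ is tight, by \eqref{eq:sandwich} and Lemma~\ref{lem:tight}. So Proposition~\ref{prop:conv} shows that
\[
\PP\big(\bh^{\ep,\theta}(T,Y_i)\le S_i\text{ for all }i\big)\longrightarrow\mathcal D_\theta(S),
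\]
where $\mathcal D_\theta(S)$ is the double sum in \eqref{eq:limit}.

The vector $(\bh^\ep(T,Y_i))_i$ is tight. Let $\mathcal D$ be the distribution function of a subsequential limit. By \eqref{eq:sandwich},
\[
\mathcal D\big(S_1-2k\theta,\dots,S_p-2k\theta\big)\le\mathcal D_\theta(S)\le\mathcal D(S).
\]
Thus $\mathcal D_\theta\to\mathcal D$ at the continuity points of $\mathcal D$. This identifies the limit and proves \eqref{eq:limit}.
\end{proof}

\subsection{General boundary parameters}

The $L^1$ bound from the introduction is of no use here, because a change of order one in $\rho$ changes $\int\alpha^\ep$ by order $\delta^{-2}$. We need an estimate that is uniform in $\ep$ and in the number of steps.

\begin{lemma}\label{lem:stable}
Fix $R,L,T>0$ and $Y\ge0$, and let $\psi(x)=\max(-L,\min(x,L))$. For measurable $\rho,\tilde\rho$ bounded by $R$, under the monotone coupling of the clocks,
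\[
\EE\big|\psi(\bh^\ep_\rho(T,Y))-\psi(\bh^\ep_{\tilde\rho}(T,Y))\big|\le C\|\rho-\tilde\rho\|_\infty
\]
for small $\ep$, with $C$ independent of $\ep$, $\rho$ and $\tilde\rho$.
\end{lemma}

\begin{proof}
Let $\alpha^\ep$ be the rate belonging to $\rho$, and let $\mathsf h_\kappa$ be the value of $\bh^\ep(T,Y)$ for the rate $\kappa\alpha^\ep$. Both heights in the lemma lie between $\mathsf h_{\kappa_+}$ and $\mathsf h_{\kappa_-}$, where $\kappa_\pm=1\pm2\delta\|\rho-\tilde\rho\|_\infty$. It therefore suffices to show that $|\frac d{d\kappa}\EE\psi(\mathsf h_\kappa)|\le C/\delta$ on $[\kappa_-,\kappa_+]$.

Call a ring at $0$ \emph{pivotal} if deleting it changes $\mathsf h_\kappa$. By \eqref{eq:path} and parity, the change is then $+2\delta$. Let $\mathsf N$ be the number of pivotal rings. Differentiating the Poisson weights of the number of rings at $0$ gives Russo's formula
\begin{equation}\label{eq:russo}
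-\frac d{d\kappa}\EE\psi(\mathsf h_\kappa)=\frac1\kappa\EE\big[\mathsf N\,\big(\psi(\mathsf h_\kappa+2\delta)-\psi(\mathsf h_\kappa)\big)\big]\le\frac{2\delta}\kappa\,\EE[\mathsf N;\ \mathsf h_\kappa\ge-L-1].
\end{equation}

We claim that a single maximizing path in \eqref{eq:path} passes through all the pivotal rings. For each pivotal ring, a path that is maximizing after its deletion must pass through it, and is also maximizing before the deletion. For two paths $\pi,\pi'$ we have
\[
\operatorname{Var}(\min(\pi,\pi'))+\operatorname{Var}(\max(\pi,\pi'))\le\operatorname{Var}(\pi)+\operatorname{Var}(\pi'),
\]
and the other terms of \eqref{eq:path} have the same sum for the two pairs. So the minimum of two maximizing paths is maximizing. It passes through every ring at $0$ that either of them does, and the claim follows.

Now delete each ring at $0$ independently with probability $\delta$, and call the resulting height $\mathsf h'$. The path just found gains $2\delta$ for each deleted pivotal ring. Conditionally on the original clocks, the mean of $\mathsf h'-\mathsf h_\kappa$ is therefore at least $2\delta^2\mathsf N$. Hence
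\[
2\delta^2\,\EE[\mathsf N;\ \mathsf h_\kappa\ge-L-1]\le\EE(\mathsf h'+L+1)_+ .
\]
The height $\mathsf h'$ belongs to the rate $(1-\delta)\kappa\alpha^\ep=\frac12+O(\delta)$, so the right side is bounded by Lemma~\ref{lem:tight}. Substituting in \eqref{eq:russo} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}(b)]
Let $\Psi$ be a compactly supported Lipschitz function on $\RR^p$. By Lemma~\ref{lem:stable}, the expectations of $\Psi((\bh^\ep(T,Y_i))_i)$ for $\rho$ and for $\rho^{(l)}$ differ by at most $C\|\rho-\rho^{(l)}\|_\infty$, uniformly in small $\ep$. For each $l$ the second expectation converges as $\ep\to0$, by part (a). Hence the first converges as well, and the limits in $\ep$ and $l$ commute. By Lemma~\ref{lem:tight}, no mass escapes in either limit.
\end{proof}

\end{document}
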